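\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\ED}{\operatorname{ED}}
\newcommand{\win}{\operatorname{win}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}^{*}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\dd}{\mathinner{.\,.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist{nosep,topsep=1ex}

\title{Approximating Dynamic Edit Distance by Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
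The edit distance of two strings is the least number of insertions, deletions, and substitutions that turn one into the other. Kociumaka, Mukherjee, and Saha (2023) showed how to approximate it while both strings, of length at most $n$, are themselves being edited. For every $b\in[2\dd n]$, they maintain an $\Oh(b\log_b n)$-approximation in amortized expected time $b^2(\log n)^{\Oh(\log_b n)}$ per update. Their algorithm repairs a hierarchy of distance tables after each update, and it relies on dynamic internal pattern matching and dynamic suffix arrays.

We give a short, self-contained proof of the same theorem. Our algorithm never repairs a computed distance. It periodically reruns a static recursive yes/no test and caches each answer under the contents of the two strings compared. An elementary rule for positioning these strings makes cache misses rare. The only tools used without proof are balanced search trees, Karp--Rabin fingerprints, the Chernoff bound, and the textbook quadratic algorithm.
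\end{abstract}

\section{Introduction}

A dynamic algorithm keeps the solution to a problem current while the input changes, ideally at a small fraction of the cost of solving the problem anew. For strings, the natural changes are character insertions, deletions, and substitutions, collectively called \emph{edits}. A basic quantity to maintain is the \emph{edit distance} $\ED(X,Y)$, the least number of edits that turn $X$ into $Y$.

For static strings of length at most $n$, the classical algorithm takes $\Oh(n^2)$ time~\cite{WF74}, and a polynomial improvement would refute the Strong Exponential Time Hypothesis~\cite{BI18}. Approximation is much cheaper. In time $n^{1+\epsilon}$, Andoni, Krauthgamer, and Onak~\cite{AKO10} obtain a polylogarithmic factor, and Andoni and Nosatzki~\cite{AN20} obtain a constant one.

The dynamic problem shows the same contrast. The exact distance can be maintained in $n\polylog n$ time per update~\cite{CKM20}, or in $k\polylog n$ time when it is at most $k$~\cite{GK25}. Kociumaka, Mukherjee, and Saha~\cite{KMS23} proved that the approximation ratio and the update time can be subpolynomial simultaneously. The purpose of this paper is to give a simpler proof of their theorem.

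\begin{theorem}[\cite{KMS23}]\label{thm:main}
For all integers $2\le b\le n$, two strings $X$ and $Y$ of length at most $n$ can be maintained under arbitrary edits in amortized expected time $b^2\cdot(\log n)^{\Oh(\log_b n)}$ per update, with an $\Oh(b\log_b n)$-approximation of $\ED(X,Y)$ reported after every update. Each answer is correct with probability at least $1-\frac1n$.
\end{theorem}

As in the analysis of~\cite{KMS23}, the updates do not depend on the random choices of the algorithm. Taking $\log b=\Theta(\sqrt{\log n\log\log n})$ makes both the ratio and the update time $n^{o(1)}$. Taking $b=(\log n)^{\Theta(1/\epsilon)}$ gives a polylogarithmic ratio with update time $\Oh(n^\epsilon)$.

The original proof maintains tables that approximate a capped \emph{tree distance} between blocks of $X$ and randomly sampled shifts of those blocks. It combines the tables through the Precision Sampling Lemma, identifies the entries affected by an edit through several locality lemmas, and recomputes these entries. To apply the tables to $Y$, it decomposes $Y$ into fragments of $X$, using dynamic internal pattern matching~\cite{CKW20} and dynamic suffix arrays~\cite{KK22}.

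Our proof needs none of these components. The algorithm consists of one memoized Boolean recursion, a rule for choosing the windows of $Y$ that the recursion examines, and a schedule for running it. The comparison of $X$ with itself and the decomposition of $Y$ survive only as a counting argument. Since the decomposition is never computed, we can take it from an optimal alignment.

\subsection{Related Work}

The closest work is~\cite{KMS23}, and we keep three of its ideas: rerunning the test for threshold $k$ once per $\Theta(k)$ updates, charging most of the work to a comparison of $X$ with itself, and counting the subproblems near one position level by level (our Lemma~\ref{lem:local} parallels its count of quasi-relevant shifts). Recursing on shifted blocks with random precisions is due to Andoni, Krauthgamer, and Onak~\cite{AKO10,AKO11}, and Section~\ref{sec:static} is a decision version of their method. Bringmann, Cassis, Fischer, and Nakos~\cite{BCFN22} spaced the shifts in proportion to the precision. They also used self-comparisons of a preprocessed string to skip blocks that contain no edits.

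The parsing in Section~\ref{sec:windows} is a variant of locally consistent parsing~\cite{SV94,MSU97}, in the runs-and-pairs form of~\cite{Jez16,GKK18}. Selecting a position by its surrounding content is familiar from winnowing~\cite{SWA03} and internal pattern matching~\cite{KRRW15}. Making a computation incremental by caching calls on a stable decomposition of its input goes back to Pugh and Teitelbaum~\cite{PT89}. Sharing work between equal pairs of substrings is also standard for the edit distance of compressed strings~\cite{GKLS22}. What we add is the observation that, with content-defined windows, a cache alone makes the Andoni--Krauthgamer--Onak recursion dynamic.

Theorem~\ref{thm:main} has been applied to sublinear-time algorithms~\cite{BCFK24}, and a recent paper on tree edit distance~\cite{HKNS26} lists it as the state of the art for dynamic approximation. Recent work on the static problem includes an approximation scheme by Mao and Rubinstein~\cite{MR26} and a preprint claiming one in almost-linear time~\cite{Ope26}. We use neither.

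\section{Preliminaries}\label{sec:prelims}

\paragraph{Notations.}
We work on a word RAM with $\Oh(\log n)$-bit characters. Since $n$ is only an upper bound, we may assume that it exceeds a suitable constant. Integer intervals are written $[i\dd j]$ and $[i\dd j)$. Strings are indexed from $0$, and \emph{position} $i$ is the boundary just before the character with index $i$. For arbitrary integers $i\le j$, the \emph{fragment} $S[i\dd j)$ consists of the characters with indices in $[i\dd j)\cap[0\dd|S|)$. The notation $\Os(\cdot)$ hides factors $(\log n)^{\Oh(\log_b n)}$, which include all polylogarithmic factors.

Let $\delta(U,W)$ be the least number of characters to delete from $U$ so that it becomes a subsequence of $W$. Removing a character from $W$ increases $\delta(U,W)$ by $0$ or $1$. Directly from the definition,
\begin{equation}\label{eq:delta}
\delta(UU',WW')\le\delta(U,W)+\delta(U',W')
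\quad\text{and}\quad
\ED(U,W)\le 2\delta(U,W)+|W|-|U|.
\end{equation}

\paragraph{Phases.}
The strings start empty, and any initial content is loaded by insertions. After every $n$ updates, we restart with fresh randomness and reinsert $X$ and $Y$. This at most triples the number of updates. It therefore suffices to handle one \emph{phase}, that is, a fixed sequence of at most $3n$ updates to initially empty strings. \emph{Time $t$} is the moment after the $t$-th update.

\paragraph{Fingerprints.}
Each string is kept in a balanced search tree whose nodes store the length and the Karp--Rabin fingerprint~\cite{KR87} of their subtree. This yields the fingerprint of any fragment in $\Oh(\log n)$ time. Two distinct fragments of equal length collide with probability at most $n/q$, where $q$ is the prime modulus. All versions of $X$ and $Y$ in a phase have $\Oh(n^3)$ fragments in total, so for a suitable $q=n^{\Oh(1)}$ there is no collision, with probability at least $1-n^{-4}$. We assume this until Section~\ref{sec:full}. Fragments can then be compared, and used as dictionary keys, in $\polylog n$ time.

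\paragraph{List Labeling.}
The next lemma is classical. Appendix~\ref{app} recalls its short proof.

\begin{lemma}[\cite{IKR81,BCD02}]\label{lem:labels}
A deterministic algorithm maintains labels from $[0\dd 4n^2)$ on the characters of $X$, strictly increasing from left to right. The first $m$ updates change $\Oh(m\log n)$ labels and take $m\polylog n$ time.
\end{lemma}

Let $T$ be the complete $b$-ary tree of depth $d=\lceil\log_b(4n^2)\rceil=\Oh(\log_b n)$, with leaves numbered from $0$. This tree never changes and is not stored. Place each character of $X$ at the leaf given by its label. The characters below a node $v$ form a possibly empty fragment $X_v=X[i_v\dd i_v+|X_v|)$, where $i_v$ counts the characters to the left of $v$. Searching by label gives $i_v$ and $|X_v|$ in $\Oh(\log n)$ time.

\section{Technical Overview}

\paragraph{Step 0: A Static Yes/No Test (Section~\ref{sec:static}).}
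We ask whether $X_v$ occurs with at most $\sigma$ edits in a window of $Y$ that is only slightly longer than $X_v$. For each child of $v$, we draw $\lambda=\polylog n$ thresholds uniformly from $[0\dd2\sigma)$, and for each threshold we search recursively for a nearby occurrence of the child. If a child needs $e$ edits, only an $e/(2\sigma)$ fraction of the possible thresholds are too small for it. The number of failed searches therefore measures the total number of edits. Small thresholds require many windows, but they are correspondingly rare.

\paragraph{Step 1: Canonical Windows (Section~\ref{sec:windows}).}
A correct answer for a pair of strings stays correct forever, so we cache it. If windows started at fixed indices, however, one insertion at the front of $Y$ could change all of them. We instead round the start of a window relative to an \emph{anchor} chosen by content. Sliding a request over $\sigma+1$ positions then produces only $\Oh(\log n)$ distinct windows. Moreover, a fragment shared by two strings produces the same windows in both, except for windows that meet a few exceptional positions.

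\paragraph{Step 2: Edits in both X and Y (Section~\ref{sec:dynamic}).}
The test with threshold $k$ is run once per $k/2$ updates, and only if the test with threshold $2k$ has certified that $\ED(X,Y)=\Os(bk)$. At such a time, all but $\Os(bk)$ of its subproblems would also arise in a comparison of $X$ with itself. That comparison gains only $\Os(b)$ new subproblems per update. Hence there are $\Os(b)$ cache misses per update, each costing $\Os(b)$ time. All these bounds hold in expectation.

\section{The Andoni--Krauthgamer--Onak Framework with Yes/No Answers}\label{sec:static}

\paragraph{Fixing the Parameters.}
Fix a \emph{scale} $k\in[2\dd n]$, and let
\[
\lambda=\lceil\log^5 n\rceil,\qquad
\theta=\bigl(1+\tfrac1{2d}\bigr)\tfrac\lambda2,\qquad
R=2^{d+2}k,\qquad
\gamma_j=\bigl(1+\tfrac1d\bigr)^j(1+15bj).
\]
Then $\gamma_j\ge(1+\frac1d)\gamma_{j-1}+15b$ and $\gamma_d=\Oh(bd)$. Also, $R/k=\Os(1)$.

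\begin{definition}[Tests]
A \emph{test} $\tau$ has a node $v$ of $T$ and an integer \emph{threshold} $\sigma\ge0$. The \emph{root test} $\rho$ is at the root of $T$ and has threshold $k$. A test at an internal node $v$ with $\sigma\ge1$ has $\lambda$ \emph{subtests} at each child of $v$. Their thresholds are drawn independently and uniformly from $[0\dd2\sigma)$.
\end{definition}

A test is identified by its path from $\rho$. Its subtests are generated when first needed and are kept for the whole phase. Thresholds at depth $j$ are at most $2^jk\le R/4$.

In Algorithm~\ref{alg:test}, the call $\textsc{Test}(\tau,x)$ looks for an approximate occurrence of $X_v$ in $Y$ that starts in $[x\dd x+\sigma]$. The choice of $p$ is arbitrary in this section. We call $(\tau,U,W)$ a \emph{key}, and a call that runs the loop \emph{expands} this key. Nothing is removed from the cache during a phase, so each key is expanded at most once.

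\begin{algorithm}[ht]
\caption{$\textsc{Test}(\tau,x)$, for a test $\tau$ with node $v$ and threshold $\sigma$}\label{alg:test}
\begin{algorithmic}[1]
\State Choose $p\in[x-\sigma\dd x]$ \Comment{specified in Definition~\ref{def:window}}
\State $U\gets X_v$ and $W\gets Y[p\dd p+|U|+3\sigma)$
\If{$|U|\le\sigma$} \Return true \EndIf
\If{$\sigma=0$} \Return $(U=W)$ \EndIf
\If{$(\tau,U,W)$ is not in the cache}
  \For{each subtest $\tau'$ of $\tau$, with node $v'$ and threshold $\sigma'$}
    \State $y\gets p+i_{v'}-i_v$
    \State Call $\textsc{Test}(\tau',x')$ for all multiples $x'$ of $\sigma'+1$ in $[y-3\sigma\dd y+4\sigma]$
    \State Declare $\tau'$ \emph{failed} if none of these calls returns true
  \EndFor
  \State $\mathrm{cache}[\tau,U,W]\gets$ (at most $\theta$ subtests failed)
\EndIf
\State \Return $\mathrm{cache}[\tau,U,W]$
\end{algorithmic}
\end{algorithm}

The recursion always starts from $\textsc{Test}(\rho,0)$. One recursive step changes $x-i_v$ by at most $4\sigma$, so every call satisfies
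\begin{equation}\label{eq:band}
|x-i_v|\le 4k(1+2+\dots+2^{d-1})\le R.
\end{equation}

\subsection{Correctness}

For a node of height $j$ and a threshold $\sigma$, call the pair $(U,W)$ \emph{close} if $W$ has a substring $V$ with $\ED(U,V)\le\sigma$. Call it \emph{far} if $\delta(U,W)>\gamma_j\sigma$. No pair is both, because $\delta(U,W)\le\ED(U,V)$.

\begin{lemma}\label{lem:correct}
With probability at least $1-n^{-5}$ over the thresholds, the following holds throughout the phase, for all choices of the starts $p$: every call with a close pair $(U,W)$ returns true, and every call with a far pair returns false.
\end{lemma}

\begin{proof}
Fix a time, a test $\tau$, and an integer $p$ with $|p-i_v|\le2R$. Condition on the threshold $\sigma$ of $\tau$, which determines $U$ and $W$, and suppose that $1\le\sigma<|U|$. Then $v$ has height $j\ge1$ and children $v_1,\dots,v_b$. Write $U_h=X_{v_h}$ and $y_h=p+i_{v_h}-i_v$. The threshold $\sigma'$ of a subtest satisfies $\Pr[\sigma'<a]=\min(1,\lceil a\rceil/(2\sigma))$ for every real $a\ge0$. We \emph{mark} some subtests as follows.

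\emph{If $(U,W)$ is close}, fix a witness $V$. Split it along an optimal alignment as $V_1\cdots V_b$, so that the values $e_h=\ED(U_h,V_h)$ sum to at most $\sigma$. Mark a subtest at $v_h$ if $\sigma'<e_h$. The expected number of marks is $\lambda\sum_h e_h/(2\sigma)\le\lambda/2$.

\emph{If $(U,W)$ is far}, let $W_h=Y[y_h-5\sigma\dd y_h+|U_h|+10\sigma)$ and $a_h=\delta(U_h,W_h)$. By~\eqref{eq:delta},
\[
\gamma_j\sigma<\delta(U,W)\le\sum_h\delta\bigl(U_h,Y[y_h\dd y_h+|U_h|)\bigr)\le\sum_h a_h+15b\sigma,
\]
and hence $\sum_h a_h>(1+\frac1d)\gamma_{j-1}\sigma$. Mark a subtest at $v_h$ if $\gamma_{j-1}\sigma'<a_h$. The expected number of marks is at least
\[
\lambda\sum_h\min\Bigl(1,\frac{a_h}{2\gamma_{j-1}\sigma}\Bigr)\ge\lambda\min\Bigl(1,\frac{\sum_h a_h}{2\gamma_{j-1}\sigma}\Bigr)\ge\Bigl(1+\frac1d\Bigr)\frac\lambda2.
\]

The marks are independent. By the Chernoff bound, their number is at most $\theta$ in the close case and exceeds $\theta$ in the far case, except with probability $\exp(-\Omega(\lambda/d^2))=\exp(-\Omega(\log^3n))$. There are $\Oh(n(b\lambda)^dR)=\exp(\Oh(\log^2n))$ choices of the time, $\tau$, and $p$. So, with probability at least $1-n^{-5}$, no exception occurs. We assume this and prove the claim by induction on the height $j$.

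If $|U|\le\sigma$, the pair is not far. If $\sigma=0$, then $|W|\le|U|$, so the pair is close when $U=W$ and far otherwise. These two cases include all leaves. Being close or far depends only on the key, so a cached answer is correct if it was correct when stored. It remains to consider an expansion, whose start satisfies $|p-i_v|\le 2R$ by~\eqref{eq:band}.

In the close case, we show that no unmarked subtest fails. Let $V_h$ start at position $q$ of $Y$. The prefix $V_1\cdots V_{h-1}$ is shorter than $U_1\cdots U_{h-1}$ by at most $\sigma$, and the same holds for the suffixes $V_h\cdots V_b$ and $U_h\cdots U_b$. Since $V$ lies in $W$, this gives $y_h-\sigma\le q\le y_h+4\sigma$. Take a subtest at $v_h$ with $\sigma'\ge e_h$, and let $x'$ be the multiple of $\sigma'+1$ in $[q-\sigma'\dd q]$. The algorithm tries $x'$, because $\sigma'<2\sigma$. The window of that call starts in $[q-2\sigma'\dd q]$ and extends for $|U_h|+3\sigma'\ge|V_h|+2\sigma'$ positions. It thus contains $V_h$, and the call returns true by induction. Hence at most $\theta$ subtests fail.

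In the far case, we show that every marked subtest fails. As $\sigma'<2\sigma$, every window $W'$ examined for a subtest at $v_h$ lies within $W_h$. If the subtest is marked, then $\delta(U_h,W')\ge a_h>\gamma_{j-1}\sigma'$, so all its calls return false by induction. Hence more than $\theta$ subtests fail.
\end{proof}

Let $\textsc{Gap}(k)$ return false if $\bigl||X|-|Y|\bigr|>k$, and $\textsc{Test}(\rho,0)$ otherwise. Put $\Gamma=\lceil2\gamma_d\rceil+2=\Oh(b\log_b n)$.

\begin{corollary}\label{cor:gap}
In the event of Lemma~\ref{lem:correct}, $\textsc{Gap}(k)$ returns true whenever $\ED(X,Y)\le k$, and it returns true only if $\ED(X,Y)\le(\Gamma-1)k$.
\end{corollary}

\begin{proof}
If $\bigl||X|-|Y|\bigr|>k$, then $\ED(X,Y)>k$. Otherwise, the root call has $U=X$ and $W=Y$, since $p\in[-k\dd0]$. This pair is close if $\ED(X,Y)\le k$. If it is not far, then $\ED(X,Y)\le2\gamma_dk+k$ by~\eqref{eq:delta}.
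\end{proof}

\subsection{Running Time}

Write $\sigma_\tau$ for the threshold of $\tau$. One expansion of a key of $\tau$ directly makes at most $c_\tau$ calls, where
\[
c_\tau=\sum_{\text{subtests }\tau'\text{ of }\tau}\Bigl(1+\frac{7\sigma_\tau}{\sigma_{\tau'}+1}\Bigr).
\qquad\text{For a node $v$, let}\qquad
w_v=\sum_{\text{tests }\tau\text{ at }v}\frac1{\sigma_\tau+1}.
\]

\begin{lemma}\label{lem:precision}
We have $\Exp[c_\tau\mid\sigma_\tau]=\Os(b)$ and $\Exp[w_v]=\Os(1/k)$.
\end{lemma}

\begin{proof}
For a subtest $\tau'$ of $\tau$,
\[
\Exp\Bigl[\frac1{\sigma_{\tau'}+1}\Bigm|\sigma_\tau\Bigr]=\frac1{2\sigma_\tau}\sum_{i=1}^{2\sigma_\tau}\frac1i=\frac{\Oh(\log n)}{\sigma_\tau+1}.
\]
This gives $\Exp[c_\tau\mid\sigma_\tau]=\Oh(b\lambda\log n)$. It also shows that $\Exp[w_v]$, which equals $1/(k+1)$ at the root, grows by a factor of $\Oh(\lambda\log n)$ at each of the $d$ levels.
\end{proof}

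\section{Canonical Windows}\label{sec:windows}

\subsection{Ranking the Positions}

Let $H=\lceil60\ln n\rceil$. For each level $\ell\in[0\dd H)$, every string $A$ has an independent uniform \emph{color} $\chi_\ell(A)\in\{0,1,2\}$. Colors are drawn on first use and kept in one dictionary, which serves both $X$ and $Y$.

\begin{definition}[Cuts and Ranks]
For a string $S$, we define sets of \emph{cuts} $C_0\supseteq\dots\supseteq C_H$, starting from $C_0=[0\dd|S|]$. The fragments between consecutive cuts of $C_\ell$ are the \emph{level-$\ell$ blocks}. To obtain $C_{\ell+1}$, remove from $C_\ell$ every cut that separates a block $A$ on its left from a block $B$ on its right such that
\[
\bigl(\chi_\ell(A)=1\text{ and }\chi_\ell(B)=2\bigr)\qquad\text{or}\qquad\bigl(A=B\text{ and }\chi_\ell(A)=0\bigr).
\]
The \emph{rank} of a position $i$ is the largest $\ell$ with $i\in C_\ell$. Positions outside $[0\dd|S|]$ have rank $-1$.
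\end{definition}

Every level-$(\ell+1)$ block is therefore a single level-$\ell$ block, a pair of them, or a run $B^m$ of equal ones. Call $S$ \emph{resolved} if $C_H=\{0,|S|\}$. Whatever happened at earlier levels, a cut other than $0$ and $|S|$ is removed at the next level with probability at least $\frac19$. So all versions of $X$ and $Y$ in the phase are resolved, except with probability at most $3n^2(8/9)^H\le n^{-4}$.

\begin{lemma}\label{lem:consistent}
If a fragment occurs in both $S$ and $S'$, then all but $\Oh(H^2)$ of its positions have the same rank in the two occurrences.
\end{lemma}

\begin{proof}
Identify the two occurrences and consider only their positions. We construct intervals $I_\ell$ such that the two strings have the same level-$\ell$ cuts inside $I_\ell$, and each has at most $2\ell$ level-$\ell$ cuts outside $I_\ell$. Let $I_0$ contain all positions. Let $I_{\ell+1}$ contain the positions strictly between the first and the last level-$\ell$ cut in $I_\ell$; it is empty if there are fewer than two such cuts. A level-$\ell$ cut in $I_{\ell+1}$ separates the same two blocks in both strings, so it is kept in both or removed from both. At most two additional cuts are left outside. This completes the construction.

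A position with two different ranks is, for some $\ell$, a level-$\ell$ cut in just one of the strings. There are at most $\sum_{\ell\le H}4\ell$ such positions.
\end{proof}

\begin{lemma}\label{lem:maintain}
The cuts of $X$ and $Y$ can be maintained in $\polylog n$ time per edit, so that the leftmost position of maximum rank in any interval can be found in $\polylog n$ time.
\end{lemma}

\begin{proof}
In the search tree of the string, store for each position the bits recording its membership in $C_0,\dots,C_H$, and for each subtree the bitwise OR of these bits. This supports predecessor and successor searches in every $C_\ell$. A query needs one successor search per level.

After an edit, we repair $C_0,C_1,\dots,C_H$ in this order. Call a position \emph{touched} at level $\ell$ if it is adjacent to the edit or its membership in $C_\ell$ has changed. Lemma~\ref{lem:consistent}, applied to the unchanged prefix and suffix, shows that there are $\Oh(H^2)$ such positions. Apart from them and their predecessors and successors in the new $C_\ell$, every level-$\ell$ cut separates the same blocks as before. So membership in $C_{\ell+1}$ has to be re-evaluated at only $\Oh(H^2)$ known positions.
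\end{proof}

\subsection{Choosing the Windows}

\begin{definition}[Canonical Window]\label{def:window}
Consider a string $S$ and integers $x$ and $\sigma,L\ge0$. Their \emph{span} is the interval $[x-\sigma\dd x+L]$, and their \emph{anchor} is the leftmost position of maximum rank in the span. Let $p$ be the unique element of $[x-\sigma\dd x]$ that is congruent to the anchor modulo $\sigma+1$. We define $\win_S(x,\sigma,L)=S[p\dd p+L)$.
\end{definition}

Algorithm~\ref{alg:test} uses this $p$, with $S=Y$ and $L=|X_v|+3\sigma$. By Lemma~\ref{lem:maintain}, its running time is then $\polylog n$ times the number of calls. The analysis needs only the following two properties of canonical windows.

\begin{lemma}[Few Windows]\label{lem:few}
Let $S$ be resolved, and fix $\sigma$, $L$, and $x_0$. As $x$ ranges over $[x_0\dd x_0+\sigma]$, the string $\win_S(x,\sigma,L)$ takes $\Oh(H)$ distinct values.
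\end{lemma}

\begin{proof}
All starts $p$ lie in $[x_0-\sigma\dd x_0+\sigma]$, so each anchor gives at most two windows. We group the values of $x$ by the rank $\ell$ of their anchor and show that each group gives at most four windows. If $\ell=-1$, the window is empty. If $\ell=H$, the anchor is $0$ or $|S|$.

Otherwise, every span in the group lies strictly inside a level-$(\ell+1)$ block. All spans contain $x_0$, so this block is the same for the whole group. The anchor is its first level-$\ell$ cut at or after $x-\sigma$. If the block is a pair, there is one possible anchor. If it is a run $B^m$ with $|B|>\sigma$, there are at most two. If it is a run $B^m$ with $|B|\le\sigma$, then the anchor lies in $[x-\sigma\dd x]$ and thus equals $p$. In this last case, the window is always the length-$L$ prefix of $B^m$.
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
Fix an alignment that turns $S'$ into $S$ with at most $D$ edits, where $D\ge1$. There is a set $Z$ of $\Oh(DH^2)$ positions of $S$ such that, whenever the span of $x,\sigma,L$ avoids $Z$,
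\[
\win_S(x,\sigma,L)=\win_{S'}(x+s,\sigma,L).
\]
Here $s\in[-D\dd D]$ is the number of deletions minus the number of insertions to the left of $x$.
\end{lemma}

\begin{proof}
The unedited characters form at most $D+1$ fragments common to $S$ and $S'$. Let $Z$ contain $0$, $|S|$, the positions adjacent to edits, and the exceptional positions of Lemma~\ref{lem:consistent} in each common fragment. A span avoiding $Z$ lies either outside $[0\dd|S|]$ or inside one common fragment. In the first case, both windows are empty. In the second, the two spans carry the same characters and ranks, and these determine the window.
\end{proof}

\section{Edits in both X and Y}\label{sec:dynamic}

\subsection{Counting the Cache Misses}

Fix a scale $k$, and fix colors for which all versions of $X$ and $Y$ are resolved. Expectations in this subsection are over the thresholds. The labels and the sets $Z$ of Lemma~\ref{lem:transfer} do not depend on the thresholds.

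At a given time, an \emph{$r$-request} is a pair $(\tau,x)$, where the test $\tau$ has node $v$ and threshold $\sigma$ with $1\le\sigma<|X_v|$, and $x$ is any integer with $|x-i_v|\le r$. Its span is $[x-\sigma\dd x+|X_v|+3\sigma]$. For $S\in\{X,Y\}$, let
\[
\key_S(\tau,x)=\bigl(\tau,\ X_v,\ \win_S(x,\sigma,|X_v|+3\sigma)\bigr).
\]
By~\eqref{eq:band}, every expanded key is $\key_Y$ of an $R$-request. The keys $\key_X$ serve only the analysis. We first count the keys that a single position can affect.

\begin{lemma}\label{lem:local}
Fix a time, a string $S\in\{X,Y\}$, a position $z$, and an integer $r\ge R$. Say that an $r$-request $(\tau,x)$ is \emph{near $z$} if
\begin{enumerate}[label=(\roman*)]
\item its span contains $z$, or
\item $|x-i_v|=r$ and $|z-i_v|\le r$.
\end{enumerate}
In expectation, the $r$-requests near $z$ have $\Os(r/k)$ distinct values of $\key_S$.
\end{lemma}

\begin{proof}
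Let $m_v=\min(|X_v|,r)$. Every request at $v$ has $\sigma+1\le m_v$. For a fixed $\tau$, the values of $x$ satisfying (i) form an interval of at most $5m_v$ integers. By Lemma~\ref{lem:few}, they give $\Oh(Hm_v/(\sigma+1))$ keys, and this bound also absorbs the at most two keys from (ii). So node $v$ contributes $\Oh(Hm_vw_v)$ keys, which is $\Os(m_v/k)$ in expectation by Lemma~\ref{lem:precision}.

Since $3\sigma\le r$, a node contributes only if $X_v$ is non-empty and comes within distance $2r$ of $z$. At a fixed depth, these fragments are disjoint, and all but two of them lie in $[z-2r\dd z+2r]$. Their values $m_v$ thus sum to at most $6r$. Summing over the depths completes the proof.
\end{proof}

Let $D=2\Gamma k$ and $R'=R+D$, so that $R'/k=\Os(b)$. Let $\mathcal S_t$ be the set of values of $\key_X$ over all $R'$-requests at time $t$.

\begin{lemma}\label{lem:self}
The expected size of $\mathcal S_1\cup\dots\cup\mathcal S_m$ is $\Os(bm)$.
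\end{lemma}

\begin{proof}
As $\mathcal S_0=\emptyset$, it suffices to bound the sum of $|\mathcal S_t\setminus\mathcal S_{t-1}|$. Updates to $Y$ contribute nothing, so suppose that update $t$ edits $X$ at position $z$.

Call a node \emph{dirty} if this update, including its relabeling, adds, removes, or replaces a character at a leaf below the node. By Lemma~\ref{lem:labels}, the first $m$ updates have $\Oh(md\log n)$ dirty nodes in total. By Lemma~\ref{lem:few}, all requests at a dirty node $v$ give $\Oh(HR'w_v)$ keys, which is $\Os(b)$ in expectation.

Next, apply Lemma~\ref{lem:transfer} to this single edit, obtaining a set $Z$ of size $\Oh(H^2)$. By Lemma~\ref{lem:local}, the requests near positions of $Z\cup\{z\}$ give $\Os(b)$ keys in expectation.

We claim that every remaining request $(\tau,x)$ has its key in $\mathcal S_{t-1}$. Its span avoids $Z$ and its fragment $X_v$ is unchanged, so $(\tau,x+s)$ had the same key before the edit, with $s$ as in Lemma~\ref{lem:transfer}. It remains to check that $(\tau,x+s)$ was an $R'$-request. If the edit is not between $x$ and $i_v$, then both moved by the same amount, and their distance is unchanged. If it is between them, then $|z-i_v|\le R'$. As the request is not near $z$, this forces $|x-i_v|\le R'-1$, so the distance before the edit was at most $R'$.
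\end{proof}

Call a time $t\ge1$ \emph{admissible} for an even scale $k$ if $k/2$ divides $t$ and $\ED(X,Y)\le D$ at time $t$. This depends only on the updates.

\begin{lemma}\label{lem:time}
Suppose that $\textsc{Gap}(k)$ is run only at admissible times, at most once each. Then the expected number of calls to \textup{\textsc{Test}} up to time $m$ is $\Os(b^2m)$, even if the choice of these times depends on the thresholds.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of values of $\key_Y$ over all $R$-requests at all admissible times $t\le m$. It contains every expanded key. For an admissible time $t$, apply Lemma~\ref{lem:transfer} to an optimal alignment that turns $X$ into $Y$. If the span of an $R$-request $(\tau,x)$ avoids $Z$, then
\[
\key_Y(\tau,x)=\key_X(\tau,x+s)\in\mathcal S_t,
\]
because $|x+s-i_v|\le R+D=R'$. By Lemma~\ref{lem:local}, the other $R$-requests give $|Z|\cdot\Os(R/k)=\Os(bk)$ keys in expectation. There are at most $2m/k$ admissible times, so together with Lemma~\ref{lem:self} we get $\Exp[|\mathcal K|]=\Os(bm)$.

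Let $N_\tau$ count the keys in $\mathcal K$ whose first component is $\tau$. Each key is expanded at most once, so there are at most $m+\sum_\tau N_\tau c_\tau$ calls. For a given test $\tau$, the number $N_\tau$ is determined by $\sigma_\tau$. Lemma~\ref{lem:precision} therefore gives $\Exp[\sum_\tau N_\tau c_\tau]=\Os(b)\cdot\Exp[|\mathcal K|]=\Os(b^2m)$.
\end{proof}

\subsection{The Full Algorithm}\label{sec:full}

\paragraph{Algorithm.}
Let $K$ be the smallest power of two with $K\ge n$. Each scale $k\in\{2,4,\dots,K\}$ has a flag $\phi_k$, initially true. Each scale below $K$ has its own tests and cache. The $t$-th update is handled as follows.
\begin{enumerate}
\item Update the fingerprints, the labels, and the cuts.
\item For $k=K/2,K/4,\dots,2$ in this order, if $k/2$ divides $t$, \emph{refresh} $\phi_k$: set it to false if $\phi_{2k}$ is false, and to $\textsc{Gap}(k)$ otherwise.
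\item Report $0$ if $X=Y$. Otherwise, report $\Gamma k$ for the smallest $k$ such that $\phi_k$ is true.
\end{enumerate}
To limit the cost of unlikely events, a phase that has spent $n^3$ steps switches to the quadratic algorithm~\cite{WF74} for its remaining updates. This increases the time spent by at most a constant factor and caps it at $\Oh(n^3)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability at least $1-n^{-3}$, no fingerprints collide, all versions of the strings are resolved, and the event of Lemma~\ref{lem:correct} holds at every scale. The other outcomes add $\Oh(1)$ to the expected time of the phase. In the good event, we claim that, after each update and for each $k$,
\begin{equation}\label{eq:flags}
\phi_k\text{ is true}\ \Longrightarrow\ \ED(X,Y)\le\Gamma k,
\qquad\quad
\phi_k\text{ is false}\ \Longrightarrow\ \ED(X,Y)>k/2.
\end{equation}
We use induction on decreasing $k$. The flag $\phi_K$ is always true, and $\ED(X,Y)\le n\le K$. For $k<K$, consider the time when $\phi_k$ was last set. If it was set to true, the distance was at most $(\Gamma-1)k$, by Corollary~\ref{cor:gap} or because the strings were empty. If it was set to false, the distance exceeded $k$, by Corollary~\ref{cor:gap} or by~\eqref{eq:flags} for $2k$. Fewer than $k/2$ updates have happened since, and each changes the distance by at most one. This proves~\eqref{eq:flags}.

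Suppose that $X\ne Y$ and the algorithm reports $\Gamma k$. Then $k/4<\ED(X,Y)\le\Gamma k$, where the lower bound holds because either $k=2$ or $\phi_{k/2}$ is false. So all answers of the phase are within a factor of $4\Gamma=\Oh(b\log_b n)$.

Finally, $\textsc{Gap}(k)$ is run only when $k/2$ divides $t$ and $\phi_{2k}$ is true. By~\eqref{eq:flags}, such times are admissible. Thus, in the good event, the execution coincides with one that compares strings exactly and skips all inadmissible runs. Lemma~\ref{lem:time} applies to that execution at each of the $\Oh(\log n)$ scales. Each call takes $\polylog n$ time, and all other work takes amortized $\polylog n$ time per update by Lemmas~\ref{lem:labels} and~\ref{lem:maintain}. Hence the first $m$ updates of a phase take $m\cdot b^2\cdot(\log n)^{\Oh(\log_b n)}$ expected time.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:labels}}\label{app}

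We follow~\cite{BCD02}. Let $g=\lceil\log_2n\rceil$, and use labels from $[0\dd4^g)$. A \emph{$j$-range} is an interval of the form $[a4^j\dd(a+1)4^j)$ for an integer $a$. Deletions and substitutions need no relabeling. An inserted character provisionally shares the label of a neighbor, or takes label $0$ if it has none. We find the smallest $j$ such that the $j$-range containing this label holds at most $2^j$ characters; $j=g$ always qualifies. We then relabel these characters within the range, spacing them $2^j$ apart. With the search tree of $X$, this takes $2^j\polylog n$ time.

Suppose that $j\ge1$. The $(j-1)$-range $Q$ containing the provisional label held at least $2^{j-1}+1$ characters. Just after the previous relabeling of a range strictly containing $Q$, or at the start if there was none, it held at most $\lceil2^{j-2}\rceil$. So at least $2^{j-2}$ insertions went into $Q$ in between, and we charge four label changes to each of them. An insertion is charged at most once for each $j$, which gives $\Oh(\log n)$ label changes per insertion. \qed

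\end{document}
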